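\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The critical window of the temporal stochastic block model\\ and of temporal inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
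We study the set of vertices reached by increasing paths from one vertex of a temporal stochastic block model and, more generally, of an inhomogeneous random graph with edge probabilities $\omega\kappa(x,y)/n$ whose edges are ordered at random. Earlier work finds the exponent of the size of this set, away from the threshold, for finitely many communities and for continuous positive kernels $\kappa$. We obtain the limit law of its size and composition throughout the range $\omega\to\infty$. This includes the critical window $\theta\omega=\log n+O(1)$, where $\theta$ is the operator norm of $\kappa$. We also determine exactly which irreducible kernels of finite norm obey this law. All bounded kernels do, and a square-integrable kernel does if and only if its leading eigenfunction $\psi$ satisfies $\int\psi^2\log^+\psi<\infty$. The first-order threshold holds for every irreducible kernel.
\end{abstract}

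\section{Introduction}

\subsection{Motivation, notation and context}

An infection can travel along a chain of contacts only if the contacts take place in the right order. A \emph{temporal graph} $(G,\pi)$ records this order by giving the edges $e$ of $G$ distinct labels $\pi(e)$. A path is \emph{increasing} if the labels increase along it. The \emph{reachable set} $B_{(G,\pi)}(v)$ consists of $v$ and the endpoints of all increasing paths starting at $v$. We ask how large this set is, and which communities it is drawn from, when $G$ and $\pi$ are random.

Limits are taken as $n\to\infty$ unless stated otherwise, and \emph{whp} means with probability tending to one. We write $X_n\sim_p a_n$ if $X_n/a_n\to1$ in probability, and use $o_p$ and $O_p$ in the usual way.

For the Erd\H os--R\'enyi graph with randomly ordered edges, Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} showed that a typical pair of vertices becomes joined by an increasing path at $p\sim\log n/n$. Broutin, Kam\v cev and Lugosi \cite{BKL} studied the lengths of such paths. Burova, Lugosi and Perarnau \cite{BLP} introduced the temporal stochastic block model (TSBM), with a fixed number of communities and edge probabilities of order $\log n/n$. Their main theorem identifies a leading eigenvalue $\theta$ such that the reachable set has size $n^{\theta+o_p(1)}$ if $\theta<1$ and $(1-o_p(1))n$ if $\theta>1$. It also gives the share of each community. They ask for the behavior in the critical window, even for one community, and for an extension to unboundedly many communities. Burova and Calvillo \cite{BC} then extended the two size estimates to continuous, strictly positive kernels on $[0,1]^2$.

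In this paper we replace the factor $n^{o_p(1)}$ by a limiting random variable, determine the size and composition of the reachable set in the critical window, and remove all continuity, positivity and boundedness assumptions. What is left is a condition on the kernel that we show to be necessary.

Reachability from one vertex is closely related to epidemic models and to first passage percolation, for which see Janson \cite{J99}. Barbour and Reinert \cite{BR} showed that an epidemic with finitely many types follows a deterministic curve, given by a backward branching process, after a random delay, given by a forward one. Our limit in the window has this form, and for finitely many types it is the counterpart of their theorem for temporal graphs. Kolossv\'ary and Komj\'athy \cite{KK} found the law of typical first passage times in inhomogeneous random graphs when the expected degree does not depend on the type and the kernel is bounded and uniformly continuous. An $X\log X$ condition appears in the work of Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} on the configuration model. For recent work on mean-field fluctuations of first passage times, see Dey and Kim \cite{DK}.

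\subsection{Main results}

\paragraph{Formal definition of the model.}
We use the kernels of Bollob\'as, Janson and Riordan \cite{BJR}. Let $(\cS,\mu)$ be a standard Borel probability space of \emph{types}, and let $\kappa:\cS^2\to[0,\infty)$ be symmetric and measurable. We always assume that $\kappa$ is \emph{irreducible}: it is not a.e.\ zero, and there is no set $S$ with $0<\mu(S)<1$ such that $\kappa=0$ a.e.\ on $S\times S^c$.

Let $\omega=\omega_n\to\infty$. The vertices $u\in[n]$ receive independent types $x_u$ with law $\mu$. Given the types, each pair $uw$ is an edge independently with probability
$$\min\{1,\omega\kappa(x_u,x_w)/n\},$$
and $\pi$ is a uniformly random ordering of the edges. Fix a vertex $v$, and write $B=B_{(G,\pi)}(v)$ and $V_S=\{u:x_u\in S\}$. For a finite set $U$ of objects with types, put $U(f)=\sum_{u\in U}f(x_u)$.

The TSBM of \cite{BLP} corresponds to $\cS=[k]$, $\mu(\{i\})=a_i$, $\kappa(i,j)=\lambda_{ij}$ and $\omega=\log n$, except that its blocks $V_i$ are deterministic, of sizes $a_in+O(1)$.

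Let $\ip{\cdot}{\cdot}$ be the inner product of $L^2(\mu)$, and define
$$Tf(x)=\int\kappa(x,y)f(y)\,\mu(dy),\qquad \theta=\|T\|_{L^2(\mu)\to L^2(\mu)}\in(0,\infty].$$
If $\theta$ is finite and is an eigenvalue of $T$, then it has a unique positive eigenfunction $\psi$ with $\|\psi\|_2=1$ (see Section \ref{sec:first}). In that case let $(\xi_i)_{i\ge0}$ be the stationary Markov chain with marginal law $\rho=\psi^2\mu$ and transition probabilities
$$\frac{\kappa(x,y)\psi(y)}{\theta\psi(x)}\,\mu(dy).$$
This chain describes the types along a typical increasing path. We call $\kappa$ \emph{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\theta$ is finite and is an eigenvalue of $T$ on $L^2(\mu)$;
\item\label{T2} $i^{-1}\log^+\psi(\xi_i)\to0$ almost surely as $i\to\infty$;
\item\label{T3} $\ell^{-1}\max_{1\le i\le\ell}\log^+\kappa(\xi_{i-1},\xi_i)\to0$ in probability as $\ell\to\infty$.
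\end{enumerate}
Every bounded kernel is tame, by Proposition \ref{prop:criteria} below.

To describe the limit, consider the branching process in which particles never die and a particle of type $x$ gives birth to particles with type in $dy$ at rate $\kappa(x,y)\mu(dy)$. Let $Z_t$ be the population at time $t$. The process starts from one particle, whose type has law $\mu$, or equals $x$ under $\bP_x$. Since $\bE_xZ_t(f)=e^{tT}f(x)$, under \ref{T1} the process $W_t=e^{-\theta t}Z_t(\psi)$ is a non-negative martingale. Set
$$W=\lim_{t\to\infty}W_t,\qquad \Phi(z,y)=1-\bE_y\big[e^{-zW}\big].$$

\begin{theorem}[Limit law of the reachable set]\label{thm:main}
Let $\kappa$ be tame and put $z_n=e^{\theta\omega}/n$. Then $0<W<\infty$ almost surely, and the following hold, jointly for any finite collection of measurable sets $S\subseteq\cS$.
\begin{enumerate}[label=(\roman*)]
\item\label{sub} If $z_n\to0$, then
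$$\frac{|B\cap V_S|}{e^{\theta\omega}}\tod W\int_S\psi\,d\mu .$$
In particular, $|B\cap V_S|/|B|\to\int_S\psi\,d\mu\big/\int_\cS\psi\,d\mu$ in probability.
\item\label{crit} If $z_n\to z\in(0,\infty)$, then
$$\frac{|B\cap V_S|}{n}\tod\int_S\Phi(zW,y)\,\mu(dy).$$
\item\label{sup} If $z_n\to\infty$, then $|B|\sim_pn$.
\end{enumerate}
The same is true if $x_v$ and the initial type of the branching process are both conditioned to lie in a set of positive measure. It is also true for deterministic blocks as in the TSBM, with the branching process started from the type of $v$.
\end{theorem}

Every sequence $\omega\to\infty$ has a subsequence that falls under one of the three cases. One might hope that the theorem holds whenever $\theta<\infty$. It does not, and none of the three conditions can be weakened.

\begin{theorem}[Tameness is necessary]\label{thm:converse}
Suppose $\theta<\infty$.
\begin{enumerate}[label=(\roman*)]
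\item If \ref{T1} or \ref{T2} fails, then $|B|=o_p(e^{\theta\omega})$ for every $\omega\to\infty$. In particular, $|B|=o_p(n)$ whenever $\theta\omega\le\log n+O(1)$.
\item Suppose \ref{T1} and \ref{T2} hold and \ref{T3} fails, and take $S=\cS$. Then the conclusion of Theorem \ref{thm:main}\ref{sub} is false for $e^{\theta\omega}=\sqrt n$, and that of Theorem \ref{thm:main}\ref{crit} is false for $e^{\theta\omega}=zn$ when $z>0$ is small.
\end{enumerate}
\end{theorem}

Tameness can usually be checked by computing an integral.

\begin{proposition}\label{prop:criteria}
\begin{enumerate}[label=(\roman*)]
\item If \ref{T1} holds, and both $\psi^2\log^+\psi$ and $\psi(x)\psi(y)\kappa(x,y)\log^+\kappa(x,y)$ are integrable, then $\kappa$ is tame.
\item If $\kappa\in L^2(\mu\otimes\mu)$, then \ref{T1} holds, and $\kappa$ is tame if and only if $\int\psi^2\log^+\psi\,d\mu<\infty$.
\item If $\kappa\in L^p(\mu\otimes\mu)$ for some $p>2$, then $\kappa$ is tame.
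\end{enumerate}
\end{proposition}

At first order no condition is needed. The next result contains the size estimates of \cite{BLP} and \cite{BC}.

\begin{corollary}\label{cor:threshold}
Let $\kappa$ be any irreducible kernel. If $\theta<\infty$, then $\log|B|\sim_p\min\{\theta\omega,\log n\}$. If $\omega=c\log n$ for a constant $c>0$ with $c\theta>1$, where $\theta=\infty$ is allowed, then $|B|\sim_pn$.
\end{corollary}

\begin{example}
The results specialize as follows.
\begin{itemize}
\item In the TSBM, $T$ is the matrix $(\lambda_{ij}a_j)$, so $\theta$ is the parameter of \cite{BLP}. If $\theta<1$, then $|B\cap V_i|/n^\theta\tod a_i\psi(i)W$. If $\theta=1$, then $|B\cap V_i|/n\tod a_i\Phi(W,i)$. The type of $v$ plays no role at first order, but here it enters through $\bE_xW=\psi(x)$.
\item If $\int\kappa(x,y)\mu(dy)$ does not depend on $x$, then $\psi=1$ and $|Z_t|$ is a Yule process. So $W$ is a standard exponential variable and $\Phi(z,y)=z/(1+z)$. In particular, in the Erd\H os--R\'enyi graph with $p=(\log n+c)/n$,
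$$\frac{|B|}{n}\tod\frac{e^cW}{1+e^cW}.$$
\item Let $\kappa(x,y)=\psi(x)\psi(y)$, where $\psi>0$, $\|\psi\|_2=1$ and $\mu(\psi>r)$ is of order $(r\log r)^{-2}$ for large $r$. Then $\theta=1$ and \ref{T2} fails. Thus $|B|=o_p(n)$ at $\omega=\log n+c$ for every constant $c$, although $|B|\sim_pn$ at $\omega=(1+\epsilon)\log n$.
\end{itemize}
\end{example}

\subsection{Outline of the paper}

Section \ref{sec:first} collects the first moment estimates and proves Theorem \ref{thm:converse}. In Section \ref{sec:reach} we reduce Theorem \ref{thm:main} and Corollary \ref{cor:threshold} to a statement about the probability that $v$ reaches a sparse random set of marked vertices.

That statement is proved in Section \ref{sec:key}. We explore the graph for a bounded time at both ends and show that the number of increasing paths between the two explored sets is nearly Poisson. Conditional Poisson approximation of path counts has been used for first passage percolation in homogeneous models \cite{KSS,DSS}. The difficulty here is that there need be no spectral gap, no finite second moment, and no pointwise bound on the iterates of $\kappa$. We get around this by truncating one step of one path, which decouples the types on the two sides of that step. Section \ref{sec:disc} lists variations and open problems, and Appendix \ref{app} proves Proposition \ref{prop:criteria}.

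\section{First moment method}\label{sec:first}

Throughout this section $\theta<\infty$. We realize $\pi$ by independent labels that are uniform on $[0,\omega]$. Put $\kappa_n=\min\{\kappa,n/\omega\}$. Two vertices of types $x$ and $y$ are then joined by an edge with label in $dt$ with probability $\kappa_n(x,y)\,dt/n$. Let $\kappa^{(\ell)}$ be the kernel of $T^\ell$, and let
$$q_t(x,y)=\sum_{\ell\ge1}\frac{t^\ell}{\ell!}\,\kappa^{(\ell)}(x,y)$$
be the kernel of $e^{tT}-I$.

\begin{lemma}\label{lem:paths}
The following hold also when the number of vertices other than the given ones is Poisson with mean $n$.
\begin{enumerate}[label=(\roman*)]
\item The expected number of increasing paths from $v$ with types in $dy_0,\dots,dy_\ell$ and labels in $dt_1,\dots,dt_\ell$ is at most $\prod_{i=1}^\ell\kappa_n(y_{i-1},y_i)\prod_i\mu(dy_i)\prod_idt_i$. Consequently, for $f\ge0$,
\begin{equation}\label{eq:mean}
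\bE B(f)\le\ip1{e^{\omega T}f}\le e^{\theta\omega}\|f\|_2 .
\end{equation}
\item Given two vertices of types $x$ and $y$, the expected number of increasing paths from the first to the second with all labels in a given interval of length $t$ is at most $q_t(x,y)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of ordered choices of $j$ further vertices is at most $n^j$. Each edge contributes a factor $\kappa_n/n$. The increasing $\ell$-tuples in an interval of length $t$ have volume $t^\ell/\ell!$.
\end{proof}

We recall the Perron--Frobenius argument. The operator $T$ is self-adjoint. If $T\phi=\theta\phi$, then $\ip{|\phi|}{T|\phi|}\ge\theta\|\phi\|_2^2$, so $|\phi|$, $\phi^+$ and $\phi^-$ also lie in the eigenspace. If a non-negative eigenfunction has zero set $S$, then $\kappa=0$ a.e.\ on $S\times S^c$, so $S$ is null. Hence every eigenfunction has constant sign, and the eigenspace has dimension at most one. By the spectral theorem, for $f\in L^2(\mu)$ and $t\to\infty$,
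\begin{equation}\label{eq:spectral}
e^{t(T-\theta)}f\longrightarrow
\begin{cases}\ip f\psi\psi&\text{if \ref{T1} holds,}\\ 0&\text{otherwise,}\end{cases}
\qquad\text{in }L^2(\mu).
\end{equation}

Assume \ref{T1} from now until the proof of Theorem \ref{thm:converse}. After discarding a null set of types, $\psi>0$, $T\psi=\theta\psi$ and $T1<\infty$ everywhere. The transition operator $Qf=T(\psi f)/(\theta\psi)$ of the chain $\xi$, acting on $L^2(\rho)$, is unitarily equivalent to $T/\theta$. Its only fixed vectors are the constants, so $\xi$ is ergodic.

Let $0<t_1<t_2<\cdots$ be a Poisson process of rate $\theta$, independent of $\xi$. Put $t_0=0$, and let $\ell(t)$ be the number of its points in $(0,t]$. We call the sequence $(\xi_i,t_i)_{i\le\ell(t)}$ the \emph{spine} on $[0,t]$. On the event $\{\ell(t)=\ell\}$, its density with respect to $\prod_i\mu(dy_i)\prod_idt_i$ is
\begin{equation}\label{eq:spine}
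e^{-\theta t}\,\psi(y_0)\prod_{i=1}^\ell\kappa(y_{i-1},y_i)\,\psi(y_\ell),\qquad 0<t_1<\dots<t_\ell<t .
\end{equation}
This law is invariant under time reversal. For fixed $\ell$, the same expression with $t_\ell$ in place of $t$ is the density of $(\xi_i,t_i)_{i\le\ell}$.

\begin{lemma}\label{lem:mixing}
As $t\to\infty$,
$$\iint\big|e^{-\theta t}q_t(x,y)-\psi(x)\psi(y)\big|\,\psi(x)\psi(y)\,\mu(dx)\mu(dy)\to0 .$$
\end{lemma}

\begin{proof}
Let $H_t(x,y)=e^{-\theta t}q_t(x,y)/(\psi(x)\psi(y))$, so that $\int H_t(x,y)\rho(dy)=1-e^{-\theta t}$. We must show that $H_t\to1$ in $L^1(\rho\otimes\rho)$. The operators $P_r=e^{r\theta(Q-I)}$ are contractions of $L^1(\rho)$. By \eqref{eq:spectral} and the density of $L^2(\rho)$ in $L^1(\rho)$, we have $P_rf\to\int f\,d\rho$ in $L^1(\rho)$ for every $f\in L^1(\rho)$. The identity $e^{(t+r)T}-I=e^{rT}(e^{tT}-I)+(e^{rT}-I)$ gives
$$H_{t+r}(x,\cdot)=P_rH_t(x,\cdot)+e^{-\theta t}H_r(x,\cdot).$$
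By dominated convergence, $\limsup_{r\to\infty}\|H_{t+r}-1\|_{L^1(\rho\otimes\rho)}\le2e^{-\theta t}$ for every $t$.
\end{proof}

The next lemma is proved by the size-biasing method of Lyons, Pemantle and Peres \cite{LPP}; see \cite{BK} for general multitype versions. Write $g=\psi/\ip1\psi$.

\begin{lemma}\label{lem:W}
Under \ref{T1} and \ref{T2}, $\bE_xW=\psi(x)$ and $\bP_x[W>0]=1$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Start the branching process from a type with law $g\mu$, and reweight its law by $W_t/\bE W_t$. Write $W_t$ as a sum over particles and apply the Mecke formula \cite[Chapter 4]{LP} to the Poisson processes of births along the ancestral line of the chosen particle. By \eqref{eq:spine}, the reweighted process consists of the spine on $[0,t]$ together with, for each $0\le i\le\ell(t)$, an independent branching process started at time $t_i$ from type $\xi_i$. Given the spine, the mean of $W_t$ is therefore at most $\sum_{i\ge0}e^{-\theta t_i}\psi(\xi_i)$. This series converges almost surely, by \ref{T2} and because $\theta t_i/i\to1$. So $W_t$ is tight under the reweighted laws, which says that $(W_t)$ is uniformly integrable under the original law. Since $\bE_xW\le\psi(x)$ by Fatou's lemma, equality holds a.e.

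If the initial particle has a child at time $t$ whose own martingale limit is $W'$, then $W\ge e^{-\theta t}W'$. Children with $W'>0$ are born at the constant rate $\int\kappa(x,y)\bP_y[W>0]\mu(dy)>0$, so almost surely there is one.
\end{proof}

\begin{remark}
Summing over the children of the initial particle gives a lower bound on $W$ with the same mean, hence an identity. The exponential formula for Poisson processes then yields
$$-\log(1-\Phi(z,x))=\frac1\theta\int_0^z\big(T\Phi(r,\cdot)\big)(x)\,\frac{dr}r .$$
So $u(t,x)=\Phi(e^{\theta t},x)$ solves the mean-field epidemic equation $\partial_tu=(1-u)Tu$, with $u(t,x)\sim e^{\theta t}\psi(x)$ as $t\to-\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(i) If \ref{T1} fails, then \eqref{eq:mean} and \eqref{eq:spectral} give $\bE|B|=o(e^{\theta\omega})$.

Suppose that \ref{T1} holds and \ref{T2} fails. Tanny's zero-one law \cite{T} states that for a non-negative stationary ergodic sequence $(Y_i)$, the quantity $\limsup_i Y_i/i$ is either almost surely $0$ or almost surely $\infty$. Applied to $Y_i=\log^+\psi(\xi_i)$, it shows that for every $M>0$,
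$$N=\min\{i\ge0:e^{-\theta t_i}\psi(\xi_i)>M\}$$
is almost surely finite. Call an increasing path from $v$, with types $y_i$ and labels $t_i$, \emph{bad} if $e^{-\theta t_i}\psi(y_i)>M$ for some $i\ge0$, where $t_0=0$. Counting minimal bad paths with Lemma \ref{lem:paths}(i) and \eqref{eq:spine} gives
$$\bE\big[\psi(x_v)\ind\{\text{there is a bad path}\}\big]\le\bE\big[e^{\theta t_N}/\psi(\xi_N)\big]\le1/M .$$
In the same way, summing over the paths that are not bad,
$$\bE\Big[\psi(x_v)\sum\psi(y_\ell)\Big]\le e^{\theta\omega}\,\bP[t_N>\omega]=o(e^{\theta\omega}).$$
As $\psi>0$ and $M$ is arbitrary, $B(\psi)=o_p(e^{\theta\omega})$. Finally, $|B|\le B(\psi)/\delta+B(\ind_{\psi\le\delta})$ for every $\delta>0$, and by \eqref{eq:mean} the last term has mean at most $e^{\theta\omega}\mu(\psi\le\delta)^{1/2}$. Let $\delta\to0$.

(ii) There are $\epsilon,\delta>0$ and infinitely many $L$ such that
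$$\bP\Big[\max_{i\le L}\kappa(\xi_{i-1},\xi_i)>e^{\epsilon L}\Big]\ge\delta .$$
We work along $n=\lfloor e^{\epsilon L}\rfloor$ and assume $\theta\omega\ge\frac12\log n$, so that $\ell(\omega)\ge\epsilon L/3$ whp. The first $L$ steps can be covered by $1+4/\epsilon$ or fewer blocks of $\lfloor\epsilon L/3\rfloor$ steps. By stationarity there is $\delta'>0$, depending only on $\epsilon$ and $\delta$, such that for large $n$ the spine on $[0,\omega]$ has a step with $\kappa>n$ with probability at least $\delta'$. On this event, the product $\Pi$ of the ratios $\kappa_n/\kappa$ along the spine is at most $1/2$. Choose $K$ with $\rho(\psi>K)\le\delta'/4$. By Lemma \ref{lem:paths}(i), \eqref{eq:spine} and \eqref{eq:spectral},
$$\frac{\bE|B|}{e^{\theta\omega}}\le\bE\Big[\frac{\Pi}{\psi(\xi_0)\psi(\xi_{\ell(\omega)})}\Big]\le\ip1{e^{\omega(T-\theta)}1}-\frac{\delta'}{4K^2}\longrightarrow\ip1\psi^2-\frac{\delta'}{4K^2}.$$
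On the other hand, by Fatou's lemma and Lemma \ref{lem:W}, Theorem \ref{thm:main}\ref{sub} would give $\liminf e^{-\theta\omega}\bE|B|\ge\ip1\psi^2$. Theorem \ref{thm:main}\ref{crit} would give the lower bound $z^{-1}\bE\int\Phi(zW,y)\mu(dy)$, which increases to $\ip1\psi^2$ as $z\downarrow0$. Both contradict the last display, the second for small $z$.
\end{proof}

\section{Reachability from a vertex}\label{sec:reach}

\subsection{A Poisson number of vertices}

In the \emph{Poisson model}, the number of vertices other than $v$ is Poisson with mean $n$, where $n$ need not be an integer. Types, edges and labels are drawn as before. In this model the Mecke formula is available: the expectation of a sum over ordered $j$-tuples of distinct vertices other than $v$ equals $n^j$ times the expectation of the summand for $j$ extra vertices, added to the graph independently.

Let $\kappa$ be tame and suppose $z_n\to z\in[0,\infty)$. In particular, $\omega=O(\log n)$. Define
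$$F_z(w,y)=\Phi(zw,y)/z\quad(z>0),\qquad F_0(w,y)=w\psi(y).$$

\begin{theorem}\label{thm:key}
Let $f$ be bounded, with $0\le f\le C\psi$ for some constant $C$, and let $\varphi:\cS\to[0,1]$ be measurable. In the Poisson model, let $x_v$ have law $g\mu$, and mark each vertex $u\ne v$ independently with probability $e^{-\theta\omega}f(x_u)$. Then
$$\bE\big[\varphi(x_v)\ind\{B\text{ contains no marked vertex}\}\big]\longrightarrow\int\varphi(x)\,\bE_x\big[e^{-\ip f{F_z(W,\cdot)}}\big]\,g(x)\mu(dx).$$
\end{theorem}

We prove this in Section \ref{sec:key}.

\subsection{Proof of Theorem \ref{thm:main}}

The assertion about $W$ is Lemma \ref{lem:W}.

\paragraph{Subcritical and critical regimes.}
Given the graph, the probability that $B$ contains no marked vertex is
$$\prod_{u\in B\setminus\{v\}}\big(1-e^{-\theta\omega}f(x_u)\big)=\exp\big(-e^{-\theta\omega}B(f)\big)+O(e^{-\theta\omega}),$$
with an error that is uniform in the graph. Now let $f,\varphi\ge0$ be any bounded functions, and let $x_v$ have law $\mu$. By linearity, Theorem \ref{thm:key} applies to $f\ind_{\psi>\delta}$ and to the bounded function $\varphi\ind_{\psi>\delta}/g$. By \eqref{eq:mean}, we have $e^{-\theta\omega}\bE B(f\ind_{\psi\le\delta})\le\|f\|_\infty\mu(\psi\le\delta)^{1/2}$. Letting $\delta\to0$, we obtain
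\begin{equation}\label{eq:laplace}
\bE\big[\varphi(x_v)\exp\big(-e^{-\theta\omega}B(f)\big)\big]\longrightarrow\int\varphi(x)\,\bE_x\big[e^{-\ip f{F_z(W,\cdot)}}\big]\,\mu(dx)
\end{equation}
in the Poisson model.

Next put $n_\pm=n\pm n^{2/3}$ and $\omega_\pm=\omega n_\pm/n=\omega+o(1)$. The Poisson models with parameters $(n_\pm,\omega_\pm)$ have the same edge probabilities as the model on $[n]$. The three models can be coupled so that whp they are nested induced subgraphs, with the same vertex $v$ and the same labels. Since $B(f)$ is monotone under inclusion and $e^{\theta\omega_\pm}\sim e^{\theta\omega}$, \eqref{eq:laplace} holds for the model on $[n]$. The same coupling works for finitely many deterministic blocks, given the type of $v$, because whp each block size lies between the two corresponding Poisson counts.

Take $\varphi$ to be an indicator and $f$ a non-negative linear combination of indicators. The continuity theorem for Laplace transforms gives \ref{sub} and \ref{crit}, including the joint and conditional statements.

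\paragraph{Supercritical regime.}
Fix $z>0$. For large $n$, the graph contains, under the usual monotone coupling, the one with parameter $\omega'=\theta^{-1}\log(zn)$. Apply \ref{crit} to this subgraph and let $z\to\infty$. By Lemma \ref{lem:W}, $\int\Phi(zW,y)\mu(dy)\to1$ almost surely, which proves \ref{sup}. \qed

\subsection{Proof of Corollary \ref{cor:threshold}}

The upper bound follows from \eqref{eq:mean} and Markov's inequality. For the lower bounds, pass to the subgraph with kernel $\min\{\kappa,M\}$. This kernel is irreducible and bounded, hence tame, and its norm $\theta_M$ increases to $\theta$ as $M\to\infty$ by monotone convergence. Theorem \ref{thm:main}, applied along subsequences, gives
$$\log|B|\ge\min\{\theta_M\omega,\log n\}-O_p(1).$$
It also gives $|B|\sim_pn$ if $\omega=c\log n$ and $c\theta_M>1$. Let $M\to\infty$. \qed

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

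Fix $s>0$. Let $s'=s$ if $z>0$, and $s'=0$ if $z=0$. Define
$$\tau=\omega-s-s',\qquad\alpha=e^{\theta s},\qquad\alpha'=e^{\theta s'}/z_n,$$
so that
\begin{equation}\label{eq:balance}
\alpha\alpha'e^{\theta\tau}=n .
\end{equation}
We take $s$ large enough that $\alpha'\ge1$ for large $n$. Constants $C$ may change from line to line and depend only on $\kappa$, $\mu$, $f$ and $z$.

\subsection{Exploring the two ends}

Let $A'$ be the set of vertices from which a marked vertex can be reached in $G-v$ by an increasing path, possibly trivial, with labels at least $\omega-s'$. For $a'\in A'$, let $\beta(a')$ be the largest possible first label of such a path, with $\beta(a')=\omega$ if $a'$ is marked. When $z=0$, the set $A'$ is just the set of marked vertices. Let $A$ be the set of vertices reached from $v$ in $G-A'$ with labels at most $s$. For $a\in A$, let $\beta(a)$ be the earliest arrival time, with $\beta(v)=0$.

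A further vertex is called \emph{captured} if it is marked, or is joined to some $a\in A$ by a label in $(\beta(a),s]$, or is joined to some $a'\in A'$ by a label in $[\omega-s',\beta(a'))$. By definition of $A$ and $A'$, no vertex of $G$ outside $A\cup A'$ is captured.

We compare $G$ with an \emph{ideal model}, built as follows.
\begin{itemize}
\item $A$ is the population at time $s$ of a branching process started from a particle $v$ whose type has law $g\mu$, and $\beta(a)$ is the birth time of $a$.
\item $A'$ is the population at time $s'$ of an independent branching process, started from a Poisson process of particles with intensity $f\mu/z_n$, and $\omega-\beta(a')$ is the birth time of $a'$.
\item $\eta$ is a set of further vertices, whose number is Poisson with mean $n$. Their types, their marks, and their labeled edges to each other and to $A\cup A'$ are drawn as in $G$.
\end{itemize}
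A \emph{bridge} is an increasing path from $A$ to $A'$ with labels in $(s,\omega-s')$ that has at least one interior vertex and whose interior vertices all lie outside $A\cup A'$.

\begin{lemma}\label{lem:coupling}
The two models can be coupled so that whp they have the same $x_v$, and $B$ contains a marked vertex if and only if the ideal model has a bridge with no captured interior vertex.
\end{lemma}

\begin{proof}
Two given disjoint vertex sets are the sets $A$ and $A'$ of $G$ exactly when they are so in the subgraph they induce and no other vertex is captured. By the Mecke formula, given $G[A\cup A']$, the other vertices and their edges are therefore distributed as $\eta$ with its captured vertices deleted.

Suppose that $G$ has no edge between $A$ and $A'$. On an increasing path from $v$ to a marked vertex, the part with labels at most $s$ then stays in $A$, and the part with labels at least $\omega-s'$ stays in $A'$. So the middle part contains a bridge. Conversely, a bridge extends to an increasing walk from $v$ to a marked vertex, and this walk contains an increasing path.

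It remains to show that whp there is no edge between $A$ and $A'$, and that the laws of $(A,A')$, with types and times, in the two models are at total variation distance $o(1)$.

Let $z>0$. Fix a finite forest with types and birth times that can occur as the family trees of the ideal model. Turn the birth times into labels, measured backwards from $\omega$ in $A'$, and mark the initial particles of $A'$. By the Mecke formula, the density of the event that $G[A\cup A']$ is this forest is
$$(1-o(1))\,g(x_v)\prod_{u\text{ marked}}\frac{f(x_u)}{z_n}\prod_{uw\text{ an edge}}\kappa_n(x_u,x_w)\,\exp\Big(-n\int c_n(y)\,\mu(dy)\Big).$$
Here $c_n(y)$ is the probability that a vertex of type $y$ is captured, and the first factor is the probability that there are no further edges or marks in $A\cup A'$. By dominated convergence,
$$n\int c_n\,d\mu\longrightarrow\frac{\ip1f}z+\sum_{a\in A}(s-\beta(a))\,T1(x_a)+\sum_{a'\in A'}(s-\omega+\beta(a'))\,T1(x_{a'}),$$
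where the differences $\omega-\beta(a')$ are held fixed. So the density converges pointwise to that of the ideal forest with $z$ in place of $z_n$, as does the density of the ideal forest itself. The limit is a probability density, since both populations are almost surely finite. Scheff\'e's lemma gives both claims.

Let $z=0$. The types in $A'$ form a Poisson process with intensity exactly $f\mu/z_n$, independent of the graph on the unmarked vertices. The set $A$ is built in that graph, and the same density computation applies to it. Given $A$, the expected number of edges between $A$ and $A'$ is at most $\omega e^{-\theta\omega}\|f\|_\infty A(T1)=o_p(1)$.
\end{proof}

From now on we work in the ideal model. Since $g,f\le C\psi$, for every $\phi\ge0$,
\begin{equation}\label{eq:intensity}
\bE A(\phi)\le C\alpha\ip\phi\psi,\qquad\bE A'(\phi)\le C\alpha'\ip\phi\psi .
\end{equation}

\subsection{Poisson approximation}

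We subtract $s$ from the labels of bridges, so that they lie in $(0,\tau)$. Condition on $A$ and $A'$. A \emph{potential bridge} $\gamma$ consists of endpoints $a\in A$ and $a'\in A'$, a length $\ell\ge1$, types $y_0=x_a,y_1,\dots,y_\ell=x_{a'}$, and labels $0<t_1<\dots<t_\ell<\tau$. On potential bridges define the measure
$$\nu(d\gamma)=\frac1n\prod_{i=1}^\ell\kappa(y_{i-1},y_i)\prod_{i=1}^{\ell-1}\mu(dy_i)\prod_{i=1}^\ell dt_i,$$
with counting measure on $a$, $a'$ and $\ell$. Let $\nu_n\le\nu$ be obtained by replacing $\kappa$ by $\kappa_n$ and keeping only $\ell\ge2$. We write $|\nu|$ and $|\nu_n|$ for the total masses. They are almost surely finite, by \eqref{eq:intensity}.

For $\ell\ge2$, let $G^\gamma$ be the ideal model with new vertices $w_1,\dots,w_{\ell-1}$ of types $y_1,\dots,y_{\ell-1}$ added. The path $a,w_1,\dots,w_{\ell-1},a'$ is present with the labels of $\gamma$. The marks and all other edges of the new vertices are drawn at random as usual. Let $D(\gamma)$ be the probability, given $A$ and $A'$, that in $G^\gamma$ some $w_i$ is captured or lies on a bridge other than $\gamma$. Put $D(\gamma)=0$ if $\ell<2$.

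The following is a simple case of Poisson approximation by size-biased coupling \cite{BHJ}.

\begin{lemma}\label{lem:poisson}
The probability, given $A$ and $A'$, that every bridge has a captured interior vertex differs from $e^{-|\nu_n|}$ by at most $2\int D\,d\nu_n$.
\end{lemma}

\begin{proof}
Let $X$ be the number of bridges, $\lambda=|\nu_n|$ and $\Delta=\int D\,d\nu_n$. By the Mecke formula, the expected number of bridges with a captured interior vertex is at most $\Delta$. So it suffices to show that $|\bP[X=0]-e^{-\lambda}|\le\Delta$.

The graph $G^\gamma$ has $X+1+N_\gamma$ bridges, where $N_\gamma$ counts the bridges other than $\gamma$ that use a new vertex. Let $\chi(r)=\bE r^X$ for $0\le r\le1$. By the Mecke formula,
$$\chi'(r)=\int\bE\big[r^{X+N_\gamma}\big]\,\nu_n(d\gamma)\in[\lambda\chi(r)-\Delta,\ \lambda\chi(r)].$$
Hence the derivative of $e^{-\lambda r}\chi(r)$ lies in $[-\Delta,0]$. Integrating over $[0,1]$ gives $0\le\chi(0)-e^{-\lambda}\le\Delta$.
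\end{proof}

To average over $A$ and $A'$, we introduce a probability measure $\widehat\bP$. Under $\widehat\bP$, the types and labels of $\gamma$ are those of the spine on $[0,\tau]$, with $\ell=\ell(\tau)$. Given the spine, the pairs $(A,a)$ and $(A',a')$ are independent, and have their Palm distributions given $x_a=\xi_0$ and $x_{a'}=\xi_\ell$. These are obtained by disintegrating the measure $\bE\sum_{a\in A}\delta_{(A,a)}$ with respect to $x_a$, and likewise for $A'$; they are chosen arbitrarily at types where the intensity vanishes. Since $A$ and $A'$ are independent, \eqref{eq:intensity}, \eqref{eq:balance} and \eqref{eq:spine} give, for every $J\ge0$,
\begin{equation}\label{eq:transfer}
\bE\int J(A,\gamma,A')\,\nu(d\gamma)\le C\,\widehat\bE\big[J(A,\gamma,A')\ind_{\ell\ge1}\big].
\end{equation}

\begin{lemma}\label{lem:mass}
We have $\bE\Big||\nu_n|-\dfrac{A(\psi)}\alpha\cdot\dfrac{A'(\psi)}{\alpha'}\Big|\to0$.
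\end{lemma}

\begin{proof}
The mass of $\nu$ is $n^{-1}\sum_{a,a'}q_\tau(x_a,x_{a'})$. By \eqref{eq:balance}, \eqref{eq:intensity} and Lemma \ref{lem:mixing}, the statement holds with $\nu$ in place of $\nu_n$. By \eqref{eq:transfer},
$$\bE\big[|\nu|-|\nu_n|\big]\le C\,\widehat\bP\Big[\ell=1\text{ or }\max_{i\le\ell}\kappa(\xi_{i-1},\xi_i)>n/\omega\Big].$$
This tends to zero by \ref{T3}, because $\ell\sim_p\theta\tau$ and $\log(n/\omega)\ge\theta\tau/2$ for large $n$.
\end{proof}

\subsection{Bridges rarely meet}

For $M\ge1$, let $\cH=\{A(\psi)\le M\alpha,\ A'(\psi)\le M\alpha'\}$. By \eqref{eq:intensity}, $\bP[\cH^c]\le C/M$.

\begin{lemma}\label{lem:error}
There are numbers $\epsilon_M$, not depending on $s$ and tending to zero as $M\to\infty$, such that
$$\limsup_{n\to\infty}\bE\Big[\ind_\cH\int D\,d\nu_n\Big]\le\epsilon_M+CM^3e^{-\theta s}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:transfer}, it is enough to bound $\widehat\bE[\ind_\cH D]$, and we may assume $\ell\ge2$. In this proof $t_0=0$ and $t_{\ell+1}=\tau$.

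\medskip\noindent\emph{Step 1: a good event for the spine.} Let
$$h_i=\frac{\kappa(\xi_{i-1},\xi_i)}{\theta\psi(\xi_{i-1})\psi(\xi_i)},$$
which is the density of $(\xi_{i-1},\xi_i)$ with respect to $\rho\otimes\rho$, evaluated at that pair. Let $\cE$ be the event that
\begin{enumerate}[label=(\alph*)]
\item $\psi(\xi_i)\le Me^{\theta t_i/2}$ and $\psi(\xi_i)\le Me^{\theta(\tau-t_{i+1})/2}$ for $0<i<\ell$;
\item some label lies in $[\tau/3,2\tau/3]$, and the first such label $t_m$ satisfies $h_m\le M$;
\item $\psi(\xi_i)\le e^{\theta\tau/12}$ and $h_i\le e^{\theta\tau/12}$ for $1\le i\le\ell$.
\end{enumerate}
The function $\log^+(1/\psi)$ is $\rho$-integrable, so $\log^+(1/\psi(\xi_i))=o(i)$ almost surely. Together with \ref{T2} and \ref{T3}, this shows that (c) holds whp. Using time reversal for (a), and the independence of types and labels for (b), we get
\begin{equation}\label{eq:good}
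\limsup_{n\to\infty}\widehat\bP[\cE^c]\le2\,\bP\Big[\sup_{i\ge0}e^{-\theta t_i/2}\psi(\xi_i)>M\Big]+\bP[h_1>M],
\end{equation}
where the right side refers to the infinite spine. It does not depend on $s$, and by \ref{T2} it tends to zero as $M\to\infty$.

\medskip\noindent\emph{Step 2: excursions.} Put $U_0=A$, $U_\ell=A'$, and $U_i=\{w_i\}$ for $0<i<\ell$. For $0\le i<j\le\ell$ with $(i,j)\ne(0,\ell)$, define
$$K_{ij}(d)=\frac1n\sum_{u\in U_i}\sum_{u'\in U_j}q_d(x_u,x_{u'}).$$
All sums over $i$ and $j$ below are restricted to such pairs. An \emph{excursion} between $U_i$ and $U_j$ is an increasing path in $G^\gamma$ from one of these sets to the other, with labels in $(0,\tau)$ and interior vertices in $\eta$, which is not a single edge of $\gamma$. By Lemma \ref{lem:paths}(ii), the expected number of excursions between $U_i$ and $U_j$ in a given direction, with labels in a given interval of length $d$, is at most $K_{ij}(d)$. An excursion is \emph{short} if its labels all lie in $(0,2\tau/3]$ or all lie in $[\tau/3,\tau)$.

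Suppose that $\cE$ holds, that there is no short excursion, and that a bridge $\gamma'\ne\gamma$ uses a new vertex. Cut $\gamma'$ at every new vertex it visits. The pieces are edges of $\gamma$ and excursions, and at least one is an excursion. Each excursion starts before time $\tau/3$ and ends after time $2\tau/3$. Since $\gamma'$ is increasing, there is exactly one. The part of $\gamma'$ before it is trivial or an initial segment of $\gamma$, and the part after it is trivial or a final segment of $\gamma$. So the excursion goes from $U_i$ to $U_j$ for some $i<j$, and its labels lie in $(t_i,t_{j+1})$. Moreover $t_i<\tau/3$ and $t_{j+1}>2\tau/3$, so $i<m\le j$.

Next consider capture. The vertex $w_j$ is marked with probability at most $Ce^{-\theta\omega}$. The edges of $\gamma$ do not capture it. Since $q_d\ge d\kappa$ and $s\le2\tau/3$ for large $n$, it is captured through an edge to $A$ with probability at most $K_{0j}(2\tau/3)$, and through an edge to $A'$ with probability at most $K_{j\ell}(2\tau/3)$. Altogether, on $\cE$,
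\begin{equation}\label{eq:D}
D\le C\ell e^{-\theta\omega}+5\sum_{i<j}K_{ij}(2\tau/3)+\sum_{i<m\le j}K_{ij}(t_{j+1}-t_i).
\end{equation}

\medskip\noindent\emph{Step 3: decoupling at one step.} Condition on $\ell$ and the labels, and write $\widehat\bE_*$ for the conditional expectation. We claim that for $i<r\le j$, and for any $d,b,b_i,b_j>0$ depending only on the labels,
\begin{equation}\label{eq:decouple}
\widehat\bE_*\big[K_{ij}(d)\,\ind\{h_r\le b,\ U_i(\psi)\le b_i,\ U_j(\psi)\le b_j\}\big]\le b\,b_i\,b_j\,e^{\theta d}/n .
\end{equation}
Indeed, by the Markov property, the joint law of $(A,\xi_0,\dots,\xi_{r-1})$ and $(\xi_r,\dots,\xi_\ell,A')$ has density $h_r$ with respect to the product of its two marginals. So, at the cost of a factor $b$, we may treat $U_i$ and $U_j$ as independent. At least one of them is a single new vertex, whose type has law $\rho$. By symmetry, say that it is $U_j$. For every type $x$,
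$$\int q_d(x,y)\ind\{\psi(y)\le b_j\}\,\rho(dy)\le b_j\int q_d(x,y)\psi(y)\,\mu(dy)\le b_je^{\theta d}\psi(x).$$
Summing over the vertices of $U_i$ proves \eqref{eq:decouple}.

\medskip\noindent\emph{Step 4: summation.} We bound the expectation of \eqref{eq:D} on $\cE\cap\cH$. The first term contributes $o(1)$. In both sums we use \eqref{eq:decouple} with $b_0=M\alpha$ and $b_\ell=M\alpha'$.

In the first sum take $r=j$, and let $b$ and the remaining bounds $b_i,b_j$ equal $e^{\theta\tau/12}$, as (c) allows. Then $b\,b_i\,b_j\le M\alpha\alpha'e^{\theta\tau/4}$. By \eqref{eq:balance}, each term contributes at most $Me^{-\theta\tau/12}$. Since $\widehat\bE\ell^2=O(\tau^2)$, the total is $o(1)$.

In the second sum take $r=m$ and $b=M$, with $b_i=Me^{\theta t_i/2}$ for $i>0$ and $b_j=Me^{\theta(\tau-t_{j+1})/2}$ for $j<\ell$, as (a) and (b) allow. By \eqref{eq:balance},
$$\frac{e^{\theta(t_{j+1}-t_i)}}n=\frac{e^{-\theta t_i}\,e^{-\theta(\tau-t_{j+1})}}{\alpha\alpha'} .$$
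Given the labels, this sum therefore contributes at most
$$M^3\Big(\frac\Sigma\alpha+\frac{\Sigma'}{\alpha'}+\frac{\Sigma\Sigma'}{\alpha\alpha'}\Big),\qquad\text{where }\ \Sigma=\sum_{i=1}^\ell e^{-\theta t_i/2},\quad\Sigma'=\sum_{i=1}^\ell e^{-\theta(\tau-t_i)/2}.$$
The labels form a Poisson process of rate $\theta$, so $\Sigma$ and $\Sigma'$ have second moments at most $5$. Also $1/\alpha=e^{-\theta s}$, and $1/\alpha'\to ze^{-\theta s}$ both when $z>0$ and when $z=0$. So the contribution is at most $CM^3e^{-\theta s}+o(1)$. On $\cE^c$ we use $D\le1$ and \eqref{eq:good}, which completes the proof.
\end{proof}

\subsection{Passing to the limit}

Note that $A(\psi)/\alpha=W_s$. Put $Y_{n,s}=A'(\psi)/\alpha'$, which is independent of $(x_v,W_s)$. Let $p_n$ be the expectation on the left side in Theorem \ref{thm:key}. Lemmas \ref{lem:coupling}--\ref{lem:error} give
\begin{equation}\label{eq:final}
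\limsup_{n\to\infty}\big|p_n-\bE[\varphi(x_v)e^{-W_sY_{n,s}}]\big|\le\frac CM+2\epsilon_M+CM^3e^{-\theta s}.
\end{equation}

If $z=0$, then $Y_{n,s}$ has mean $\ip f\psi$ and variance $z_n\int f\psi^2d\mu\to0$. So it converges in probability to the constant $Y=\ip f\psi$.

If $z>0$, then as $n\to\infty$ the variable $Y_{n,s}$ converges in distribution to $z\sum_yW_s^{(y)}$. The sum is over a Poisson process with finite intensity measure $f\mu/z$, and the $W^{(y)}_s$ are the martingales of independent branching processes started from its points. As $s\to\infty$, this converges almost surely to $Y=z\sum_yW^{(y)}$. By the exponential formula, for $w\ge0$,
$$\bE e^{-wY}=\exp\Big(-\frac1z\int f(y)\,\Phi(zw,y)\,\mu(dy)\Big).$$

In both cases $\bE e^{-wY}=e^{-\ip f{F_z(w,\cdot)}}$. Letting first $s\to\infty$ and then $M\to\infty$ in \eqref{eq:final}, we find that $p_n\to\bE[\varphi(x_v)e^{-WY}]$, with $Y$ independent of $(x_v,W)$. This is the limit claimed in Theorem \ref{thm:key}. \qed

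\section{Discussion}\label{sec:disc}

\subsection{Variations of the model}

\paragraph{Pairs of vertices.} Fix $u\ne v$. By exchangeability, $\bP[u\in B]=\bE|B|/n+o(1)$. So for a tame kernel and $\theta\omega=\log n+c$, Theorem \ref{thm:main}\ref{crit} gives
$$\bP[u\in B]\longrightarrow1-\bE\exp(-e^cWW'),$$
where $W'$ is an independent copy of $W$.

\paragraph{Other edge probabilities.} The limits do not change if $\omega$ is replaced by $\omega\pm o(1)$. By monotonicity, Theorem \ref{thm:main} therefore holds for any edge probabilities lying between those of two such models. For bounded $\kappa$ and $\omega=O(\log n)$, this includes $1-\exp(-\omega\kappa/n)$.

\subsection{Related open problems}

\begin{enumerate}
\item \emph{The window for kernels that are not tame.} When $\theta<\infty$ and \ref{T1} or \ref{T2} fails, we show that the transition occurs at $\theta\omega=(1+o(1))\log n$, and later than $\log n+c$ for every $c$. We do not find the second term, and we do not know whether the window always has bounded width.
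\item \emph{Kernels that depend on $n$.} Our kernel is fixed. The questions in \cite{BLP} about blocks of sublinear size and about connection probabilities of different orders are not answered here.
\item \emph{Structure in the window.} We determine the size and composition of $B$ in the critical window, but not the structure of the induced graph $G[B]$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.
\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18, 2013. arXiv:1301.3288.
\bibitem{BHH} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45, 2017. arXiv:1210.6839.
\bibitem{BK} J.~D. Biggins and A.~E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36:544--581, 2004.
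\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31:3--122, 2007.
\bibitem{BKL} N.~Broutin, N.~Kam\v cev and G.~Lugosi. Increasing paths in random temporal graphs. \emph{Ann. Appl. Probab.} 34:5498--5521, 2024.
\bibitem{BC} S.~Burova and F.~Calvillo. Temporal inhomogeneous random graphs. arXiv:2611.32717, 2026.
\bibitem{BLP} S.~Burova, G.~Lugosi and G.~Perarnau. The temporal stochastic block model. arXiv:2606.09488, 2026.
\bibitem{CRRZ} A.~Casteigts, M.~Raskin, M.~Renken and V.~Zamaraev. Sharp thresholds in random simple temporal graphs. \emph{SIAM J. Comput.} 53:346--388, 2024.
\bibitem{DSS} F.~Daly, M.~Schulte and S.~Shneer. First passage percolation on Erd\H os--R\'enyi graphs with general weights. arXiv preprint, 2023.
\bibitem{DK} P.~S. Dey and D.~Kim. Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234, 2026.
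\bibitem{J99} S.~Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8:347--361, 1999.
\bibitem{KSS} N.~Kistler, A.~Schertzer and M.~A. Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{KS} S.~Kochen and C.~Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8:248--251, 1964.
\bibitem{KK} I.~Kolossv\'ary and J.~Komj\'athy. First passage percolation on inhomogeneous random graphs. \emph{Adv. Appl. Probab.} 47, 2015. arXiv:1201.3137.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23:1125--1138, 1995.
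\bibitem{T} D.~Tanny. A zero-one law for stationary sequences. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 30:139--148, 1974.
\end{thebibliography}

\appendix
\section{Proof of Proposition \ref{prop:criteria}}\label{app}

(i) The hypotheses say that $\log^+\psi(\xi_0)$ and $\log^+\kappa(\xi_0,\xi_1)$ have finite means. By stationarity and the Borel--Cantelli lemma, $\log^+\psi(\xi_i)$ and $\log^+\kappa(\xi_{i-1},\xi_i)$ are almost surely $o(i)$. This gives \ref{T2} and \ref{T3}.

(ii) The operator $T$ is Hilbert--Schmidt, hence compact. Since it is self-adjoint and preserves positivity, its norm is an eigenvalue, so \ref{T1} holds.

Suppose that $\int\psi^2\log^+\psi\,d\mu<\infty$. We check the other hypothesis of (i). On the set where $\kappa(x,y)\le\psi(x)^2\psi(y)^2$, we have $\log^+\kappa\le2\log^+\psi(x)+2\log^+\psi(y)$. So this set contributes at most $4\theta\int\psi^2\log^+\psi\,d\mu$ to the integral. On its complement the integrand is at most $\kappa^{3/2}\log^+\kappa\le\kappa^2$. Hence $\kappa$ is tame.

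Suppose instead that $\int\psi^2\log^+\psi\,d\mu=\infty$. The events $E_i=\{\psi(\xi_i)>e^i\}$ then have probabilities $p_i$ with $\sum_ip_i=\infty$. The operator $Q$ is compact and self-adjoint on $L^2(\rho)$, with norm $1$. Its eigenspaces for $\pm1$ are finite-dimensional. They consist of bounded functions, since $Q\phi=\pm\phi$ implies $Q|\phi|=|\phi|$, so that $|\phi|$ is constant. The rest of the spectrum lies in $[-r,r]$ for some $r<1$. Therefore
$$\bP[E_i\cap E_j]\le Cp_ip_j+r^{|i-j|}\sqrt{p_ip_j},$$
and $\sum_{i,j\le N}\bP[E_i\cap E_j]=O\big((\sum_{i\le N}p_i)^2\big)$ as $N\to\infty$. The Kochen--Stone lemma \cite{KS} states that, under this bound and $\sum_ip_i=\infty$, infinitely many $E_i$ occur with positive probability. So \ref{T2} fails.

(iii) Here $\kappa\in L^2$. By the Cauchy--Schwarz inequality, $\theta\psi(x)\le\|\kappa(x,\cdot)\|_2\le\|\kappa(x,\cdot)\|_p$. Hence $\psi\in L^p(\mu)$, and (ii) applies. \qed

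\end{document}
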